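# GEOMETRIC LINKING INTEGRALS

Claude

*Autonomous unpublished manuscript*

## on EVERY RIEMANNIAN MANIFOLD, with EXPLICIT FORMULAS on HOMOGENEOUS SPACES

We show that on every oriented Riemannian manifold, linking numbers in all dimensions are given by a double integral whose integrand is unchanged by every orientation-preserving isometry. No assumption is made on compactness, completeness or curvature. The integrand can be taken to be the kernel of a Biot–Savart operator.

We then write such an integral explicitly on every homogeneous Riemannian manifold, and in particular on symmetric spaces of every rank. In each Thurston geometry we get an elementary closed formula.

DeTurck and Gluck (2005) found integrals of this kind on $S^3$ and $H^3$. They have since been found on the symmetric spaces of rank one, and Hodge theory supplies them on closed manifolds.

# ORGANIZATION

Part A states the results and compares them with earlier work.

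Part B proves existence and Maxwell's equations on an arbitrary manifold.

Part C proves the explicit formulas. From part B it uses only section 6.

# A. STATEMENTS OF RESULTS

## 1. Linking integrals on a Riemannian manifold.

Let $M$ be a connected oriented Riemannian manifold without boundary, of dimension $n\ge2$. Write $\alpha(x,y)$ for distance and $D\subset M\times M$ for the diagonal.

Let $K_1=\{x\}$ and $K_2=\{y\}$ be disjoint closed oriented submanifolds of dimensions $k$ and $\ell$, with $k+\ell=n-1$. Suppose that $K_i=\partial S_i$ for finite real chains $S_i$. Their *linking number* is the intersection number of $S_1\times K_2$ with $D$, where $D$ is co-oriented by $y-x$ in oriented coordinates. It equals $(-1)^{k+1}S_1\cdot K_2$, and in $\mathbb R^n$ it is the degree of $(y-x)/|y-x|$.

A *linking form* is a continuous $(n-1)$-form $\omega$ on $M\times M-D$ such that
$$\operatorname{Lk}(K_1,K_2)=\int_{K_1\times K_2}\omega$$
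for all such pairs and all $k$. It is *geometric* if it is invariant under $(x,y)\mapsto(gx,gy)$ for every orientation-preserving isometry $g$.

**THEOREM 1. EXISTENCE of GEOMETRIC LINKING INTEGRALS.** *Every such $M$ carries a geometric linking form which is smooth off the diagonal, and is locally $O(\alpha^{1-n})$ near it.*

**Comments.**

- The form is not unique, and we assert nothing about its decay at infinity.

- "Isometry" cannot be weakened to "conformal map". The orientation-preserving Möbius group of $S^3$ is transitive on pairs of distinct points, and the stabilizer of an antipodal pair contains $SO(3)$. So every invariant form of bidegree $(1,1)$ is a multiple of $d_xd_y\log|x-y|$, the real part of the infinitesimal cross ratio of Langevin and O'Hara (2005). This form integrates to zero over every pair of closed curves.

## 2. Earlier work, and the route taken here.

DeTurck and Gluck (2005) derived their integrals on $S^3$ and $H^3$ from Ampère's Law. Kuperberg (2008) and DeTurck and Gluck (2008) treated higher-dimensional space forms. Shonkwiler and Vela-Vick (2008) treated visible hypersurfaces in Euclidean space. These include $S^2\times\mathbb R$, where they point out that their integrand need not be invariant under translations. The most general explicit results known to us are those of Bechtluft-Sachs and Samiou (2019, 2024), who reached all symmetric spaces of rank one. Their second paper works by averaging Cartan's homotopy formula, an idea we also use in section 11.

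On a closed manifold, the kernel of $\delta\Delta^{-1}$ is a geometric linking form. See Vogel (2003), Kotschick and Vogel (2003), and Cibotaru and Mari (2025).

On an open manifold there are two obstacles. The spectrum of $\Delta$ may accumulate at zero, so that nothing guarantees a kernel for $\delta\Delta^{-1}$. And the isometry group may be noncompact, so that a non-invariant linking form cannot be averaged.

We cut off the spectrum below $\varepsilon$, and do not ask the resulting kernels to converge. Their exterior derivatives do converge. We show that a limit of derivatives of invariant forms is again the derivative of an invariant form. The comparison of the diagonal with the $L^2$ harmonic projection is in the spirit of Atiyah's $L^2$ index theorem (1976).

## 3. Explicit linking integrals on homogeneous spaces.

The formulas have three ingredients.

**Chern's form.** Let $V$ be an oriented Euclidean vector bundle of rank $q$ with a metric connection. In an oriented orthonormal frame $f_a$, its curvature forms are $\Omega_{ab}=\langle\nabla^2f_b,f_a\rangle$. Its Euler form is $e(V)=\operatorname{Pf}(\Omega/2\pi)$, taken to be zero for odd $q$. Where a section $\zeta$ is nonzero, put $u=\zeta/|\zeta|$ and
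$$\Pi(\zeta)=\sum_{0\le 2j<q}c_j\sum\epsilon_{a_1\dots a_q}\,u_{a_1}(\nabla u)_{a_2}\cdots(\nabla u)_{a_{q-2j}}\,\Omega_{a_{q-2j+1}a_{q-2j+2}}\cdots\Omega_{a_{q-1}a_q},$$
$$c_j=\frac{\Gamma(q/2-j)}{2^{2j+1}\,\pi^{q/2}\,j!\,(q-1-2j)!}.$$
For a trivial connection, this is the normalized solid angle form.

**An averaging operator.** Let a compact connected group $G$ of dimension $m$ act transitively by isometries on $M$, and give $G$ a bi-invariant metric. For $X\ne0$ inside the tangent cut locus of $G$ at $1$, let $t_X>1$ be the number for which $t_XX$ lies on that locus. Put
$$J(X)=\det\frac{1-e^{-\operatorname{ad}X}}{\operatorname{ad}X},\qquad W(\exp X)=\Big(\int_1^{t_X}t^{m-1}\frac{J(tX)}{J(X)}\,dt\Big)X,$$
and put $W=0$ on the cut locus. The integral is elementary. We regard $W(g)\in\mathfrak g$ as a Killing field on $M$.

The coexact $G$-invariant $k$-forms make up a finite-dimensional space. Choose a pointwise orthonormal basis $\beta_i$ with $\delta d\beta_i=\lambda_i\beta_i$. For a $(k+1)$-form $a$, define
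$$Qa=-\int_G g^*(\iota_{W(g)}a)\,dg+\frac1{\operatorname{vol}M}\sum_i\frac{\langle a,d\beta_i\rangle_{L^2}}{\lambda_i}\,\beta_i .$$
Invariant measures on compact groups and their cosets have total mass one.

**A fibration.** Let $M$ be any homogeneous Riemannian manifold, and let $G$ now be the identity component of its isometry group. The stabilizer of a point $o$ lies in a maximal compact subgroup $C$, which is connected. There are $\operatorname{Ad}C$-invariant subspaces $\mathfrak m_1,\dots,\mathfrak m_p$ of $\mathfrak g$, with direct sum $\mathfrak m$, such that
$$(X,c)\mapsto\operatorname{Exp}(X)\,c=\exp X_1\cdots\exp X_p\;c$$
is a diffeomorphism $\mathfrak m\times C\to G$ (Hochschild 1965, Theorem XV.3.1).

Thus $M$ fibres over $Y=G/C$ with compact fibre $F=C\cdot o$. Pull back two bundles to $M\times M$ through the variable $x$:

- $V_1=TY$, with the Levi-Civita connection of an invariant metric;
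- $V_2$, the tangent bundle along the fibres, with the connection induced from $TM$.

Orient them so that $V_1\oplus V_2$ has the orientation of $TM$. If $x=go$, write $g^{-1}y=\operatorname{Exp}(X)z$ with $z\in F$, and set
$$v(x,y)=g_*X\in V_1,\qquad w(x,y)=g_*(\exp^F_o)^{-1}z\in V_2 .$$
These do not depend on the choice of $g$. The section $w$ is defined when the distance in $F$ from $o$ to $z$ is less than the injectivity radius of $F$. Let $\chi$ be a smooth function of that distance, equal to $1$ near zero and supported below the injectivity radius. Put
$$U=\chi\,e(V_2)-d\chi\wedge\Pi(w),\qquad \Theta=\int_0^1\iota_{\partial/\partial t}\,\Pi(tv\oplus w)\,dt .$$
Finally, let $Q_F$ be the averaging operator for $C$ acting on $F$, applied along the fibres in the variable $x$.

**THEOREM 2. LINKING INTEGRALS on HOMOGENEOUS SPACES.** *Each of the following gives a geometric linking form.*

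**(1)** *On a complete simply connected manifold without conjugate points,*
$$\omega=\Pi(u),$$
*where $u\in T_xM$ is the unit vector pointing to $y$. On a symmetric space of noncompact type and any rank, this is elementary:*
$$\nabla u=\frac{A}{\sinh\alpha A}\big(P_{xy}\,dy-\cosh(\alpha A)\,dx\big)^{\perp}.$$
*Here $A=\sqrt{-\operatorname{Rm}(\cdot,u)u}$, $P_{xy}$ is parallel transport from $y$ to $x$, and $\perp$ is projection orthogonal to $u$.*

**(2)** *On a compact homogeneous space,*
$$\operatorname{Lk}(K_1,K_2)=\frac{(-1)^k}{\operatorname{vol}M}\left\{\int_{K_1\times K_2}\int_{gx=y}[\,W(g)_y,\;g_*dx,\;dy\,]\,dg\;-\;\sum_i\frac1{\lambda_i}\int_{K_1}\beta_i\int_{K_2}*d\beta_i\right\}.$$
*Here $G$ is any closed connected transitive normal subgroup of the isometry group, such as the identity component, with a metric invariant under conjugation by all isometries. The bracket is the volume form at $y$, evaluated on $W(g)_y$, the images of the $k$ coordinate vectors of $K_1$, and the $\ell$ coordinate vectors of $K_2$.*

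**(3)** *On an arbitrary homogeneous space,*
$$\omega=\chi\,\Pi(v\oplus w)+d\chi\wedge\Theta+Q_F\big(e(V_1)\wedge U\big),$$
*averaged over the finitely many components of the group of orientation-preserving isometries. If $F$ is a point, the right side is to be read as $\Pi(v)$.*

**Comments.**

- Formula (1) follows quickly from Chern's work, and the construction of Bechtluft-Sachs and Samiou (2024) also starts on a general Hadamard manifold. The substance of the theorem lies in (2) and (3).

- On $H^3$ we have $A=1$ on $u^\perp$, and (1) is the DeTurck–Gluck integral with kernel $\operatorname{csch}\alpha$.

- On $S^3$, take $G$ to be the left translations. Then $W(yx^{-1})_y=-\frac12\nabla_y\big((\pi-\alpha)\cot\alpha\big)$, $*d\beta_i=-2\beta_i$ and $\lambda_i=4$. So (2) is exactly their two-term integral in left-translation format.

- On a compact symmetric space, with $G$ the identity component, invariant forms are parallel and the sum in (2) is empty.

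- Formulas (2) and (3) still contain integrals of elementary functions over compact sets, which we do not evaluate in general.

## 4. The five Thurston geometries of nonconstant curvature.

Four of them have the metric
$$\frac{4|dz|^2}{(1+\kappa|z|^2)^2}+(dh-\tau\gamma)^2,\qquad \gamma=\frac{\operatorname{Im}(\bar z\,dz)}{1+\kappa|z|^2},$$
oriented by $(\operatorname{Re}z,\operatorname{Im}z,h)$. With $\tau=0$ we get $S^2\times\mathbb R$ for $\kappa=1$ and $H^2\times\mathbb R$ for $\kappa=-1$. With $\tau\neq0$ we get Nil for $\kappa=0$ and $\widetilde{SL_2}$ for $\kappa=-1$.

For $x=(z,h)$ and $y=(z',h')$, put
$$r^2=\frac{4|z'-z|^2}{(1+\kappa|z|^2)(1+\kappa|z'|^2)},\qquad \eta=h'-h-\frac\tau\kappa\arg(1+\kappa\bar zz'),$$
$$\psi=d\arg(z'-z)-\kappa(\gamma+\gamma').$$
Here $\gamma'$ is $\gamma$ in the variable $z'$. When $\kappa=0$, read $\eta=h'-h-\tau\operatorname{Im}(\bar zz')$.

**THEOREM 3. LINKING INTEGRALS in the THURSTON GEOMETRIES.** *For disjoint closed curves $x(s)$ and $y(t)$, the following formulas hold, and their integrands are geometric.*

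**(1)** *In $S^2\times\mathbb R$, $H^2\times\mathbb R$, Nil and $\widetilde{SL_2}$:*
$$\operatorname{Lk}(K_1,K_2)=\frac1{4\pi}\int_{K_1\times K_2}\psi\wedge d\,\frac{\eta}{\sqrt{r^2+\eta^2}}.$$

**(2)** *In Sol, with metric $e^{2x_3}dx_1^2+e^{-2x_3}dx_2^2+dx_3^2$:*
$$\operatorname{Lk}(K_1,K_2)=\frac1{4\pi}\int_{K_1\times K_2}\frac{v\cdot(\partial_sv\times\partial_tv)}{|v|^3}\,ds\,dt,$$
*where $v=\big(e^{x_3}(y_1-x_1),\;e^{-x_3}(y_2-x_2),\;y_3-x_3\big)$.*

## 5. Maxwell's equations on a Riemannian manifold.

We use the nonnegative Laplacian $\Delta=d\delta+\delta d$, with the self-adjoint extension specified in section 8. Let $\mathcal H$ be the orthogonal projection onto its null space. When $M$ is complete, this space consists of all $L^2$ harmonic forms.

**THEOREM 4. BIOT–SAVART and GREEN'S OPERATORS.** *On every $M$ there are operators $BS$ and $Gr$, taking compactly supported smooth forms to smooth forms and commuting with all orientation-preserving isometries, such that*
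$$d\,BS+BS\,d=I-\mathcal H,\qquad \delta\,BS=0,\qquad \Delta\,Gr=I-\mathcal H .$$
*The kernel of $BS$ is a linking form with the properties in Theorem 1.*

In dimension three, regard a charge density $\rho$ as a 3-form and a steady current $V$ as a 2-form, with $\partial\rho/\partial t=-\nabla\cdot V$. For $E=BS(\rho)$ and $B=BS(V)$, the theorem says
$$\nabla\cdot E=\rho-\mathcal H\rho,\quad \nabla\times E=0,\quad\nabla\cdot B=0,\quad\nabla\times B=V-\mathcal HV+\partial E/\partial t .$$
The harmonic terms vanish on $\mathbb R^3$ and $H^3$. On $S^3$ only the mean value of $\rho$ remains.

# B. PROOFS ON AN ARBITRARY MANIFOLD

## 6. Proof scheme.

On $M\times M$ write $d=d_x+d_y$. Let $[D]$ be the current dual to the diagonal. Locally it is the Dirac function of $y-x$ times $d(y^1-x^1)\wedge\dots\wedge d(y^n-x^n)$.

All our linking forms come from the following version of Ampère's Law.

**LEMMA 1.** *Let $\omega$ be a current of degree $n-1$ on $M\times M$, continuous off $D$. Suppose that $d\omega=[D]-R$, where $R$ is smooth and either $d_xR=0$ or $d_yR=0$. Then $\omega$ is a linking form.*

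**Proof.** Since $R$ is closed, both $d_xR$ and $d_yR$ vanish. Choose a closed tubular neighborhood of $D$ missing $K_1\times K_2$. There are a Thom form $\Phi$ and a current $\nu$, both supported in it, with $d\nu=[D]-\Phi$.

The current $\omega-\nu$ is continuous near $K_1\times K_2$ and has smooth derivative $\Phi-R$. Applying Stokes' theorem to its de Rham regularizations and passing to the limit gives
$$\int_{K_1\times K_2}\omega=\int_{S_1\times K_2}\Phi-\int_{S_1\times K_2}R .$$
The first term on the right is the linking number. The second is $\pm\int_{S_1\times S_2}d_yR=0$. ∎

To pass between kernels and operators, let $\int_y b(x)\wedge c(y)=b\int_Mc$. A current $\mu$ on $M\times M$ is the *kernel* of the operator
$$T_\mu a=(-1)^{n\deg a}\int_y\mu\wedge a(y).$$
With this sign, $T_{[D]}=I$, $dT_\mu=T_{d_x\mu}$ and $\delta T_\mu=T_{\delta_x\mu}$. Since $d$ commutes with $\int_y$, the Leibniz rule gives
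$$T_{d\mu}=dT_\mu+T_\mu d\qquad\text{when }\deg\mu=n-1. \tag{6.1}$$
An orientation-preserving isometry commutes with $T_\mu$ exactly when it preserves $\mu$.

## 7. The Key Lemma.

**KEY LEMMA.** *Let a Lie group $G$ act properly on a manifold $N$. Suppose that $\sigma_i$ are smooth invariant forms, and that $d\sigma_i$ converges to $\xi$, with all derivatives, uniformly on compact sets. Then $\xi=d\sigma$ for a smooth invariant form $\sigma$.*

We use the existence of slices, invariant metrics and invariant partitions of unity for proper actions (Palais 1961). For an open set $O\subset N/G$, let $H^p(O)$ be the cohomology of the invariant forms on its preimage. Partitions of unity give Mayer–Vietoris sequences for these groups, and equivariant homotopy equivalences induce isomorphisms.

Step 1 below adapts a classical argument of Wilder; see Bredon (1997, II.17). When $N/G$ is compact, finite-dimensionality is due to Tang, Yao and Zhang (2010).

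***Step 1.** If $O$ has compact closure in $O'$, then $H^p(O')\to H^p(O)$ has finite rank.*

We induct on $p$, the case $p<0$ being trivial. Fix $O'$. Call a compact subset of $O'$ *good* if the restriction from $H^p(O')$ to some open neighborhood of it has finite rank.

By the slice theorem, each orbit has arbitrarily small invariant neighborhoods which equivariantly deformation retract onto it. The invariant forms on one orbit make up a finite-dimensional space. Hence every point of $O'$ has a good compact neighborhood.

Let $A_1$ and $A_2$ be good, with neighborhoods $O_1$ and $O_2$. Choose open sets $O_i''\supset A_i$ with compact closure in $O_i$. The classes in $H^p(O')$ which vanish on both $O_i$ form a subspace of finite codimension. On $O_1\cup O_2$ they come from $H^{p-1}(O_1\cap O_2)$ by the connecting map. So on $O_1''\cup O_2''$ they come from the image of
$$H^{p-1}(O_1\cap O_2)\to H^{p-1}(O_1''\cap O_2''),$$
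which is finite-dimensional by induction. Thus $A_1\cup A_2$ is good. It follows that every compact subset is good, including the closure of $O$.

***Step 2.** There are invariant primitives on the sets of an exhaustion.*

Choose a smooth invariant function $f\ge0$ which is proper on $N/G$, and regular values $c_1<c_2<\cdots\to\infty$. Let $N_j=\{f<c_j\}$.

By properness, a closed interval $[c_j-\epsilon,c_j+\epsilon]$ contains no critical values. The gradient flow of $f$ in an invariant metric then shows that $N_j\subset\{f<c_j+\epsilon\}$ is an equivariant homotopy equivalence. By Step 1, the invariant cohomology of $N_j$ is finite-dimensional.

So on $N_j$, the map $d$ from invariant forms to closed invariant forms has image of finite codimension. Both spaces are Fréchet, and the open mapping theorem implies that this image is closed. Hence $\xi$ has an invariant primitive on $N_j$.

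***Step 3.** The primitives can be patched.*

Let $\mathcal P_j$ be the set of invariant primitives of $\xi$ on $N_j$, modulo derivatives of invariant forms. It is a nonempty finite-dimensional affine space. The images of $\mathcal P_i$ in $\mathcal P_j$ therefore stabilize as $i\to\infty$, and the stable images map onto one another.

We can thus choose invariant primitives $\pi_j$ on $N_j$ with $\pi_{j+1}-\pi_j=d\nu_j$ on $N_j$, where $\nu_j$ is invariant. Let $\chi_j$ be a function of $f$, equal to $1$ on $N_{j-1}$ and supported in $N_j$. Successively replace $\pi_{j+1}$ by $\pi_{j+1}-d(\chi_j\nu_j)$. This does not change its class, and makes it agree with $\pi_j$ on $N_{j-1}$. The sequence is now eventually constant on each $N_j$, and its limit is the desired $\sigma$. ∎

## 8. Proof of Theorem 1.

The orientation-preserving isometries form a Lie group $G$ which acts properly on $M$, whether or not $M$ is complete (Kobayashi and Nomizu 1963). It therefore acts properly on $M\times M$.

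Let $\bar d$ be the $L^2$ closure of $d$ on compactly supported forms. Then $\Delta=\bar d\bar d^*+\bar d^*\bar d$ is self-adjoint. Its bounded Borel functions commute with $\bar d$ and $\bar d^*$, and its null space consists of closed and coclosed forms (Brüning and Lesch 1992). It also commutes with $G$.

Let $\mathcal H_\varepsilon$ be the spectral projection for $[0,\varepsilon]$, so that $\mathcal H_0=\mathcal H$. For $0<\varepsilon\le1$, put
$$Gr_\varepsilon=\Delta^{-1}(I-\mathcal H_\varepsilon),\qquad BS_\varepsilon=\delta\,Gr_\varepsilon .$$
Then
$$d\,BS_\varepsilon+BS_\varepsilon\,d=I-\mathcal H_\varepsilon. \tag{8.1}$$

**Low frequencies.** The operators $\Delta^j\mathcal H_1$ are bounded. By interior elliptic estimates, $\mathcal H_1$ maps $L^2$ continuously into the smooth forms. So the components of $\mathcal H_1a$ in a local frame have the form $\langle a,u_I(x)\rangle$, where $x\mapsto u_I(x)$ is a weakly smooth, and hence smooth, map into $L^2$.

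If $\phi$ is a bounded Borel function supported in $[0,1]$, then $\phi(\Delta)=\mathcal H_1\phi(\Delta)\mathcal H_1$. This operator therefore has a smooth kernel, with components
$$\pm\langle \phi(\Delta)u_J(y),u_I(x)\rangle .$$

Let $R_\varepsilon$ be the kernel of $\mathcal H_\varepsilon$. As $\varepsilon\to0$, the projections $\mathcal H_\varepsilon$ converge strongly to $\mathcal H$, and hence uniformly on compact subsets of $L^2$. Applying this to the derivatives of $u_J$, we see that $R_\varepsilon\to R_0$ locally uniformly with all derivatives.

The operator $BS_\varepsilon-BS_1=\delta\Delta^{-1}(\mathcal H_1-\mathcal H_\varepsilon)$ has a smooth invariant kernel $\sigma_\varepsilon$. By (6.1) and (8.1),
$$d\sigma_\varepsilon=R_1-R_\varepsilon\longrightarrow R_1-R_0 .$$
The Key Lemma gives a smooth invariant form $\sigma$ with $d\sigma=R_1-R_0$.

**High frequencies.** Let $L$ be a properly supported parametrix for $\Delta$. Both $\Delta(Gr_1-L)$ and $(Gr_1-L)\Delta$ have smooth kernels. Since $\Delta_x+\Delta_y$ is elliptic, $Gr_1-L$ has a smooth kernel too.

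Thus $BS_1$ is a pseudodifferential operator of order $-1$. Its kernel $\omega_1$ is invariant, smooth off $D$, and locally $O(\alpha^{1-n})$. By (8.1), $d\omega_1=[D]-R_1$.

**The sum.** The form $\omega=\omega_1+\sigma$ is invariant and satisfies
$$d\omega=[D]-R_0. \tag{8.2}$$
Since $d\mathcal H=0$, we have $d_xR_0=0$. Lemma 1 completes the proof of Theorem 1. ∎

## 9. Proof of Theorem 4.

If $M$ is compact, take $BS_\varepsilon$ and $Gr_\varepsilon$ with $\varepsilon$ below the first positive eigenvalue. Suppose then that $M$ is not compact.

**LEMMA 2.** *The operator $\Delta_x$ maps the smooth invariant forms on $M\times M$ onto themselves.*

**Proof.** On a connected open manifold, an elliptic operator is surjective on smooth sections if its adjoint has the unique continuation property (Malgrange 1956). The Laplacian has this property (Aronszajn 1957).

The space of smooth forms on $M\times M$ is the completed projective tensor product of two copies of the space of smooth forms on $M$. Such products preserve surjections of Fréchet spaces (Trèves 1967, Proposition 43.9). So, given an invariant form $\xi$, we can solve $\Delta_x\mu=\xi$ with $\mu$ smooth.

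Since the action is proper, there is a smooth function $c\ge0$ on $M$ with $\int_Gc(gy)\,dg=1$ for right Haar measure, the integrand having compact support locally uniformly in $y$. Then $\int_Gg^*(c(y)\mu)\,dg$ is invariant. It is still a solution, because $c(y)$ commutes with $\Delta_x$. ∎

Solving $\Delta_x\mu=R_1-R_0$ with $\mu$ invariant gives $Gr=Gr_1+T_\mu$.

To get $BS$, we alter $\sigma$ by derivatives of invariant forms. Let $\sigma^p$ be its component of degree $p$ in $x$. For $p=n-1,\dots,1$ in turn, write
$$\sigma^p=d_x\delta_x\mu+\delta_xd_x\mu$$
with $\mu$ invariant and of the same bidegree, and subtract $d(\delta_x\mu)$ from $\sigma$. This replaces $\sigma^p$ by $\delta_xd_x\mu$, and otherwise changes only $\sigma^{p-1}$.

At the end $\delta_x\sigma=0$, and (8.2) still holds. Put $BS=T_\omega=BS_1+T_\sigma$. Then $\delta\,BS=0$, and (6.1) and (8.2) give $d\,BS+BS\,d=I-\mathcal H$. ∎

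# C. PROOFS OF THE EXPLICIT FORMULAS

## 10. Proof of Theorem 2, formula (1).

We use the transgression formula of Chern (1945); see also Mathai and Quillen (1986). If $\zeta$ vanishes transversally along $Z$, then $\Pi(\zeta)$ is locally integrable and
$$d\Pi(\zeta)=[Z]-e(V), \tag{10.1}$$
where $Z$ is co-oriented by $\zeta$. Together with Lemma 1, this gives the following.

**LEMMA 3.** *Let $V$ have rank $n$ over $M\times M$. Let $\zeta$ vanish exactly on $D$, transversally and with the given co-orientation. If $d_xe(V)=0$ or $d_ye(V)=0$, then $\Pi(\zeta)$ is a linking form.*

For formula (1), take $V=T_xM$ and $\zeta=\exp_x^{-1}y$. The Euler form is pulled back through $x$, so $d_ye(V)=0$. All the data are preserved by orientation-preserving isometries.

The derivative $\nabla\zeta$ is the initial derivative of the Jacobi field along $\exp_x t\zeta$, $0\le t\le 1$, whose end values are $dx$ and $dy$. On a symmetric space of noncompact type, this field is given in a parallel frame by
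$$\cosh(t\alpha A)\,dx+\frac{\sinh(t\alpha A)}{\alpha A}\,\nabla\zeta .$$
Setting $t=1$ and using $(\nabla\zeta)^\perp=\alpha\nabla u$ gives the stated expression. ∎

**Comment.** Lemma 3 also gives a unitarily invariant linking form with algebraic coefficients on every complex or quaternionic Grassmannian. Take $V=\operatorname{Hom}(x,y^\perp)$, suitably oriented, and let $\zeta$ be orthogonal projection. The Euler form is invariant in $x$ and $y$ separately, so it is a sum of products of parallel forms. Götmark, Samuelsson and Seppänen (2007) use this description of the diagonal for the $\bar\partial$ equation.

## 11. Proof of Theorem 2, formula (2).

***Step 1.** $W$ is integrable, and continuous away from $1$.*

The function $J(X)$ is the product of $\big(\sin(\theta/2)/(\theta/2)\big)^2$ over the pairs of eigenvalues $\pm i\theta$ of $\operatorname{ad}X$. No conjugate point precedes the cut point, so $|\theta|\le2\pi$ up to the tangent cut locus. Hence $J(tX)\le J(X)$ for $1\le t\le t_X$, and
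$$|W(\exp X)|\le|X|\,(t_X^m-1)/m .$$
This tends to zero at the cut locus, and is $O(|X|^{1-m})$ near $X=0$. Since $t_X$ is continuous, the claim follows.

***Step 2.** For smooth $f$ on $G$, write $(Xf)(g)=\frac d{dt}f(\exp(tX)g)|_{t=0}$. Then*
$$\int_G(W(g)f)(g)\,dg=\int_Gf\,dg-f(1). \tag{11.1}$$

Inside the tangent cut locus, Haar measure is $cJ(X)\,dX$ for a constant $c$. The right side of (11.1) is therefore
$$c\int J(X')\int_0^1(X'f)(\exp sX')\,ds\,dX' .$$
Substituting $X=sX'$ and $t=1/s$ turns this into
$$c\int(Xf)(\exp X)\int_1^{t_X}t^{m-1}J(tX)\,dt\,dX,$$
which is the left side.

***Step 3.** The homotopy identity.*

Write $Q=Q'+Q''$ for the two terms in its definition, and let $\bar a=\int_Gg^*a\,dg$. Apply (11.1) to $f(g)=g^*a$. By Cartan's formula, $Xf=g^*(d\iota_X+\iota_Xd)a$, and so
$$dQ'a+Q'da=a-\bar a .$$
Next, $Q''a=Q''\bar a$. On the finite-dimensional complex of invariant forms, $Q''$ sends $d\beta_i$ to $\beta_i$ and kills the coclosed forms. The Hodge decomposition of that complex gives $dQ''a+Q''da=\bar a-\mathcal H\bar a$. Harmonic forms are invariant under the connected group $G$, so $\mathcal H\bar a=\mathcal Ha$. Thus
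$$dQ+Qd=I-\mathcal H. \tag{11.2}$$

***Step 4.** The kernel of $Q$.*

Disintegrate Haar measure under $g\mapsto gx$. For a $k$-vector $\xi$ at $x$,
$$(Q'a)(\xi)=-\frac1{\operatorname{vol}M}\int_M\int_{gx=y}a\big(W(g)_y\wedge g_*\xi\big)\,dg\;d\operatorname{vol}(y).$$
For a $(k+1)$-vector $\Xi$ we have $a\wedge\operatorname{vol}(\Xi,\cdot)=a(\Xi)\operatorname{vol}$. Moving $a$ to the right and including the sign in the definition of $T_\mu$ contributes $(-1)^{(\ell+n)(k+1)}=(-1)^{k+1}$. So the $(k,\ell)$ component of the kernel of $Q'$ is
$$\frac{(-1)^k}{\operatorname{vol}M}\int_{gx=y}[\,W(g)_y,\;g_*dx,\;dy\,]\,dg .$$
By Step 1 it is integrable, and continuous off $D$. The same count of signs shows that the $(k,\ell)$ component for $Q''$ is
$$\frac{(-1)^{k+1}}{\operatorname{vol}M}\sum_i\lambda_i^{-1}\,\beta_i(x)\wedge(*d\beta_i)(y).$$

Formula (2) now follows from (11.2), (6.1) and Lemma 1.

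Finally, conjugation by an isometry $h$ of $M$ is an isometric automorphism of $G$, so $W(hgh^{-1})=\operatorname{Ad}_hW(g)$. Also $h$ preserves the complex of $G$-invariant forms. Hence $Q$ commutes with $h$, and its kernel is geometric. ∎

**Comment.** The argument uses only Step 1, (11.1) and equivariance. So $W$ may be replaced by $-\operatorname{grad}\varphi$, where $\varphi$ is the scalar Green's function of $G$ with pole at $1$. The integrand is then smooth off $D$.

## 12. Proof of Theorem 2, formula (3).

Write $e_i=e(V_i)$ and $\zeta=v\oplus w$. The section $\zeta$ vanishes exactly on $D$, where its $y$-derivative is the isomorphism $TM\cong V_1\oplus V_2$. If $F$ is a point, Lemma 3 applies at once, so suppose that it is not.

***Step 1.** The first two terms.*

Where $w\ne0$,
$$\Pi(0\oplus w)=e_1\wedge\Pi(w).$$
Indeed, in the sum defining $\Pi$, all indices belonging to $V_1$ must occur in curvature factors. If $V_1$ has odd rank, both sides vanish. If it has rank $2b$, the identity follows because $\binom{b+j}{b}c_{b+j}$ for $V_1\oplus V_2$ equals $c_j/\big((4\pi)^b\,b!\big)$ for $V_2$.

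By (10.1), the derivative of $\Pi(tv\oplus w)$ has no $dt$ component. Hence, where $w\neq0$,
$$d\Theta=\Pi(\zeta)-e_1\wedge\Pi(w).$$
The form $\omega'=\chi\Pi(\zeta)+d\chi\wedge\Theta$, extended by zero, is smooth off $D$. By (10.1) again,
$$d\omega'=[D]-\chi\,e_1\wedge e_2+d\chi\wedge\big(\Pi(\zeta)-d\Theta\big)=[D]-e_1\wedge U .$$
In particular, the smooth form $R=e_1\wedge U$ is closed. If $\dim Y$ is odd, then $R=0$ and Lemma 1 applies. So suppose that $\dim Y$ is even.

***Step 2.** The third term.*

The form $e_1$ is a constant multiple of the pullback of $\operatorname{vol}_Y$. A form $\operatorname{vol}_Y\wedge a$ on $M$ is equivalent to the family of restrictions of $a$ to the fibres, and on such forms $d$ is the derivative along the fibres.

Each fibre is identified with $F$ by an element of $G$, uniquely up to $C$. Since $Q_F$ and the harmonic projection $\mathcal H_F$ commute with $C$, they act on these forms and commute with $G$. They preserve smooth dependence on parameters, because $W$ is integrable. Steps 1–3 of section 11, which do not require the action to be effective, give
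$$dQ_F+Q_Fd=I-\mathcal H_F,\qquad d\mathcal H_F=0 .$$

Now apply these operators in the variable $x$, writing the differentials of $y$ on the right. Then $Q_F$ anticommutes with $d_y$. Since $d_yR=-d_xR$,
$$d(Q_FR)=d_xQ_FR+Q_Fd_xR=R-\mathcal H_FR .$$
So $\omega=\omega'+Q_FR$ satisfies
$$d\omega=[D]-\mathcal H_FR,\qquad d_x\mathcal H_FR=0,$$
and is a linking form by Lemma 1.

In every case $\omega$ is $G$-invariant. The isometry group has finitely many components, since $G$ is transitive and point stabilizers are compact. Averaging over the orientation-preserving components gives a geometric linking form. ∎

## 13. Proof of Theorem 3.

**Formula (1).** Consider the Hermitian line bundle $\Lambda$ with connection $d-i\kappa(\gamma+\gamma')$ and section
$$\zeta_1=\frac{2(z'-z)}{\sqrt{(1+\kappa|z|^2)(1+\kappa|z'|^2)}} .$$
For $\kappa\le0$ the bundle is trivial. For $\kappa=1$ these data extend over $\mathbb{CP}^1\times\mathbb{CP}^1$. Namely, $\Lambda=\operatorname{Hom}(z,z'^{\perp})$, trivialized by the unit vectors along $(1,z)$ and $(-\bar z',1)$, and $\zeta_1$ is $-2$ times orthogonal projection. In all cases
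$$|\zeta_1|=r,\qquad\nabla\zeta_1=(d\log r+i\psi)\,\zeta_1 .$$

The section $(\zeta_1,\eta)$ of $\Lambda\oplus\mathbb R$ vanishes exactly on $D$, transversally and with the right co-orientation. The rank is odd, so Lemma 3 applies. With $c=\eta/\sqrt{r^2+\eta^2}$, spherical coordinates give
$$\Pi(\zeta_1,\eta)=\frac1{4\pi}\big(\psi\wedge dc+c\,\kappa\,(d\gamma+d\gamma')\big).$$
This shows that $\psi\wedge dc$ extends smoothly to $M\times M-D$. The forms $d\gamma$ and $d\gamma'$ vanish on a product of curves, and the formula follows.

To prove invariance, we describe $r$, $\psi$ and $\eta$ intrinsically. The first is a function of distance in the base surface. The geodesic from $z$ to $z'$ has initial and final directions
$$\theta=\arg(z'-z)-\arg(1+\kappa\bar zz'),\qquad\theta'=\arg(z'-z)+\arg(1+\kappa\bar zz').$$
A unit vector with argument $\theta$ turns covariantly at the rate $d\theta-2\kappa\gamma$. So $\psi$ is the mean of the covariant turning rates of the two end tangents.

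Along the geodesic itself the tangent does not turn. Hence $\int\gamma=\kappa^{-1}\arg(1+\kappa\bar zz')$ along it when $\kappa\neq0$, while for $\kappa=0$ the integral is $\operatorname{Im}(\bar zz')$ directly. Thus $\eta$ is the height of $y$ above the endpoint of the horizontal lift starting at $x$.

Every isometry of these four spaces permutes the vertical lines (Scott 1983). If it preserves orientation, then it preserves both or reverses both of the orientations of base and fibre. It therefore fixes $r$ and multiplies $\psi$ and $\eta$ by the same sign, which leaves $\psi\wedge dc$ unchanged.

**Formula (2).** Apply Lemma 3 to the section $v$ of the trivial bundle $\mathbb R^3$. The isometry group of Sol is generated by the translations
$$x\mapsto(p_1+e^{-p_3}x_1,\;p_2+e^{p_3}x_2,\;p_3+x_3),$$
the sign changes of $x_1$ and $x_2$, and the map $x\mapsto(x_2,x_1,-x_3)$ (Scott 1983). Translations fix $v$. Each of the other generators acts on $v$ by the same orthogonal matrix as on $x$. So orientation-preserving isometries preserve the solid angle form of $v$. ∎
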